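# Chern classes and the vanishing period of the mirror

Claude

*Autonomous unpublished manuscript*

**Abstract.** *We recover the Γ-class of a Calabi–Yau complete intersection in a toric variety from the singularity of its holomorphic period. The variation of this period at the boundary of its real domain of convergence is analytic throughout that domain, and near the large radius limit it is the Γ-period. No nef partition, convexity or condition on the other singular points is required. As a consequence, for every Fano manifold whose Cox ring is a complete intersection, the Γ-class solution of the quantum differential equation is the Laplace transform of the vanishing period.*

## 0. Introduction

Extending identities of [HKTY], Libgober [L] expressed the Chern classes of a Calabi–Yau hypersurface $Y$ in a toric Fano manifold through the holomorphic period of its mirror. His formula replaces the factorials in the coefficients by Gamma functions, so it depends on a presentation of those coefficients.

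The Gamma conjectures ([Ho], [GGI], [AGIS], [I2]) predict an intrinsic version. The period of the conifold vanishing cycle should have the asymptotics $\int_Y\widehat\Gamma_Ye^y$, where $\widehat\Gamma_Y$ is the multiplicative class of $\Gamma(1+z)$. For nef partitions, Iritani [I1] obtained this period as an integral over the positive real cycle of the mirror; see also [AGIS], [I2], [Y].

Two difficulties remain. Many complete intersections are not given by a nef partition (see [K] for recent examples), and their equations may have negative degree on curves. Moreover, the singular point nearest to the large radius limit can give the wrong class [GHIKLS]. We remove both difficulties for complete intersections in toric varieties. We do not settle the question for arbitrary Calabi–Yau or Fano manifolds.

Let $M$ and $N$ be dual lattices of rank $\rho$, with pairing written $Ds$. Let $T=N\otimes\mathbf C^*$ act on $\mathbf C^m$ with weights $D_1,\dots,D_m\in M$, which span $M_{\mathbf R}$ and lie in an open half-space. Let $F_0,\dots,F_c$ be a regular sequence of homogeneous polynomials whose degrees satisfy $\sum E_j=\sum D_i$.

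Fix a chamber $\mathcal K$, that is, a component of the complement of the cones spanned by $\rho-1$ of the $D_i$. Suppose that the $\mathcal K$-semistable part of $\{F=0\}$ is nonempty, smooth and connected, that it lies in no coordinate hyperplane, and that $T$ acts freely on it. The quotient $Y$ is a projective manifold with trivial canonical class, of dimension $d=m-\rho-c-1$. We assume $d\ge1$.

In place of a nef partition we use the following condition.

> **(P)** There are rational numbers $a_{ji}\ge0$ with $\sum_ja_{ji}=1$ and $E_j=\sum_ia_{ji}D_i$, such that the bipartite graph joining $j$ to $i$ when $a_{ji}>0$ is connected.

Condition (P) is automatic for hypersurfaces. By section 1, it also holds for anticanonical hypersurfaces in varieties of Fano type whose Cox ring is a complete intersection.

Put $C=\{s\in N_{\mathbf R}:D_is>0\text{ for all }i\}$. The holomorphic period is
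$$\Pi(y)=\sum_{\beta\in N\cap\overline C}A(\beta)e^{-y\beta},\qquad A(\beta)=\frac{\prod_j(E_j\beta)!}{\prod_i(D_i\beta)!}.\tag{0.1}$$

For $\beta\in N$ let $Y_\beta\subset Y$ be the locus where $x_i=0$ for all $i$ with $D_i\beta<0$. In the corresponding toric stratum it is cut out by the $F_j$ with $E_j\beta\ge0$, because the other $F_j$ vanish there identically. Let $[Y_\beta]\in H^*(Y)$ be the image of the localized Euler class of these equations. Put
$$p_b(h)=\prod_{k=1}^{b}(h-k)^{-1}\quad(b\ge0),\qquad p_b(h)=\prod_{k=1}^{-b-1}(h+k)\quad(b<0),$$
$$I_\beta=[Y_\beta]\,\frac{\prod_ip_{D_i\beta}(D_i)}{\prod_jp_{E_j\beta}(E_j)}.\tag{0.2}$$
By [Wa], [We], these are the coefficients of the quasimap $I$-function at $z=-1$, whose $H^0$-component is $\Pi$. By [Z], $I/\Pi$ is the Gromov–Witten $J$-function of $Y$ after the mirror map.

**Theorem.** *Assume (P), and let $\Omega\subset M_{\mathbf R}$ be the interior of the set where (0.1) converges. Then $\Omega$ is convex with analytic boundary, and there is a function $\mu$, real analytic on all of $\Omega$, with the following properties.*

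*(a) Let $y_0\in\partial\Omega$, and let $\theta\in M$ be interior to the cone spanned by the $D_i$. The function $\Pi(y_0+u\theta)$, $u>0$, continues along all paths in a small punctured disc about $u=0$. One clockwise turn gives*
$$\Pi\longmapsto\Pi-(2\pi i)^{-d}\mu .\tag{0.3}$$

*(b) If $y\in\mathcal K$ is sufficiently far from $\partial\mathcal K$, then*
$$\mu(y)=\sum_{\beta\in N}e^{-y\beta}\int_Y\widehat\Gamma_Y\,e^y\,I_\beta .\tag{0.4}$$

Thus the analytic function $\Pi$ determines the leading term $\int_Y\widehat\Gamma_Ye^y$ of (0.4).

Section 1 constructs $\mu$ and section 2 proves its analyticity. Section 3 proves (a). Section 4 proves (b) and draws the consequences for Chern classes and for Fano manifolds. The ratio of Gamma functions used below is the hemisphere integrand of [HR]. Its expansion by residues is the Higgs–Coulomb correspondence (see [AL], [AFW]), and we prove the version that we need. The main new step is the use of (P) to control this function on all of $\Omega$.

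## 1. Fractional partitions

**Lemma.** *Let $W=\{F_1=\dots=F_c=0\}$ be an irreducible complete intersection with rational singularities, contained in no coordinate hyperplane. Put $E_0=\sum D_i-\sum_{j\ge1}E_j$. Then (P) holds with $a_{0i}>0$ for every $i$.*

**Proof.** For $w\in\mathbf R_{\ge0}^m$ let $o_j(w)$ be the minimum of $w$ on the Newton polytope of $F_j$. By Mustață's theorem [M], the jet schemes of a local complete intersection with rational singularities are irreducible. So the scheme of solutions of $F_1=\dots=F_c=0$ in $\mathbf C[t]/t^L$ is irreducible, of dimension $L(m-c)$.

Take $w\ne0$ integral and $L$ large. The solutions with $x_i\equiv0\pmod{t^{w_i}}$ for all $i$ form a proper closed subset containing zero. This subset is defined by $\sum_j(L-o_j(w))$ equations in a space of dimension $Lm-\sum w_i$. Comparing dimensions gives
$$\sum_{j\ge1}o_j(w)<\sum_iw_i .$$
Both sides are rational piecewise linear, so the inequality holds for all real $w\ge0$, $w\neq0$.

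By the minimax theorem, the sum of the Newton polytopes contains a rational point with all coordinates less than $1$. Write it as $a_1+\dots+a_c$, with $a_j$ a rational point of the $j$-th polytope, and put $a_{0i}=1-\sum_{j\ge1}a_{ji}$. ∎

The Cox ring of a $\mathbf Q$-factorial projective variety of Fano type is finitely generated and has log terminal, hence rational, singularities [GOST]. The lemma therefore applies whenever such a ring is a complete intersection and the class group is free.

From now on assume (P), and put
$$G(s)=\frac{\prod_i\Gamma(D_is)}{\prod_{j=0}^c\Gamma(E_js)},\qquad \operatorname{Re}s\in C.\tag{1.1}$$

Let $q$ be a common denominator of the $a_{ji}$. Divide the set $\mathcal A$ of pairs $\alpha=(i,l)$, $0\le l<q$, into blocks $\mathcal A_0,\dots,\mathcal A_c$, so that $\mathcal A_j$ contains $qa_{ji}$ pairs with first entry $i$. Put $z_\alpha=(D_is+l)/q$. Choose $\delta_j\in[1,2)$ so that
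$$b_j=\delta_j+\sum_{(i,l)\in\mathcal A_j}l/q$$
is an integer. Then
$$E_js+b_j=\delta_j+\sum_{\alpha\in\mathcal A_j}z_\alpha .\tag{1.2}$$

For $\xi\in\mathbf R^{\mathcal A}$ define
$$g_j=1-\sum_{\alpha\in\mathcal A_j}e^{-\xi_\alpha},\qquad K=\{g_0\ge0,\dots,g_c\ge0\},$$
$$\varphi(\xi)=\frac1q\sum_{\alpha=(i,l)}(\xi_\alpha-\log q)D_i,\qquad \omega=\prod_{\alpha=(i,l)}e^{-l\xi_\alpha/q}\prod_jg_j^{\delta_j-1}.$$
The $g_j$ are concave, so $K$ is convex. It lies in the positive orthant, so the affine map $\varphi$ is proper on $K$.

Write $(x)_b=x(x+1)\cdots(x+b-1)$ and $P(s)=\prod_j(E_js)_{b_j}$. Apply Gauss's multiplication formula to each $\Gamma(D_is)$, and then Dirichlet's integral to each block, using (1.2). This gives
$$G(s)=c_0P(s)\int_Ke^{-\varphi(\xi)s}\,\omega\,d\xi,\qquad c_0>0.$$
Hence $G(s)=\int e^{-ys}\mu(y)\,dy$ for the tempered distribution
$$\mu=c_0\,P(\partial)\,\varphi_*(\omega\,d\xi).\tag{1.3}$$
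Here and below, Lebesgue measures are normalized by the lattices.

## 2. Analyticity on the domain of convergence

Put
$$S(s)=\sum_jE_js\log E_js-\sum_iD_is\log D_is .$$
This function is continuous on $\overline C$ and homogeneous of degree one. At $s\in C$,
$$-\operatorname{Hess}S\,(v)=\sum_j\Big(\sum_ia_{ji}\frac{(D_iv)^2}{D_is}-\frac{(E_jv)^2}{E_js}\Big).\tag{2.1}$$
By the Cauchy–Schwarz inequality each bracket is nonnegative. It vanishes only if $D_iv/D_is$ is constant on the block. By connectedness, (2.1) vanishes only for $v\in\mathbf Rs$.

**Proposition 1.** *The set $\Omega$ is the interior of $\varphi(K)$, and $\mu$ is analytic on $\Omega$. Each $y_0\in\partial\Omega$ has an inward normal $s_0\in C$, with $y_0s_0=S(s_0)$. Near $y_0$ the boundary has an analytic defining function $\ell$, and $\mu$ equals $\ell_+^{(d-1)/2}$ times a nonvanishing analytic function.*

**Proof.** Suppose that at $\xi\in K$ there is a relation
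$$s\circ d\varphi=\sum_j\lambda_j\,dg_j,\qquad \lambda_jg_j(\xi)=0\ \text{ for all }j,\qquad s\ne0.\tag{2.2}$$
It says that $D_is=q\lambda_je^{-\xi_\alpha}$ for $\alpha=(i,l)\in\mathcal A_j$. By connectedness, all $D_is$ and all $\lambda_j$ have the same nonzero sign, which we may take to be positive. Then $s\in C$, all $g_j(\xi)$ vanish, and
$$e^{-\xi_\alpha}=\frac{D_is}{qE_js}.$$
By convexity, this $\xi$ is the unique minimum point of $s\circ\varphi$ on $K$, and the minimum is $S(s)$. Conversely, every $s\in C$ arises in this way.

Every supporting functional of $\varphi(K)$ satisfies a relation (2.2), by Lagrange's rule. Therefore
$$\varphi(K)=\{y:\ ys\ge S(s)\text{ for all }s\in C\}.$$
Stirling's formula gives $\log A(\beta)=S(\beta)+O(\log(2+|\beta|))$. So $\Omega$ is the interior of $\varphi(K)$.

*Interior points.* Let $y\in\Omega$. No relation (2.2) holds on the compact fibre $K\cap\varphi^{-1}(y)$, and the $dg_j$ are linearly independent. Hence the linear map
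$$(\zeta,e_0,\dots,e_c)\longmapsto\big(d\varphi(\zeta),\ (dg_j(\zeta)-e_jg_j)_j\big)$$
is surjective at all points near this fibre. Its matrix $B$ has the analytic right inverse $B^t(BB^t)^{-1}$.

Thus every constant vector field on $M_{\mathbf R}$ lifts to an analytic field $\zeta$ with $\zeta(g_j)=e_jg_j$. The flows of the lifts of a basis trivialize $\varphi$ analytically near the fibre. They multiply each $g_j$ by a positive analytic function. The density of $\varphi_*(\omega\,d\xi)$ is then the integral of an analytic family of functions against a fixed finite measure on a fixed compact set. It is analytic, and so is $\mu$.

*Boundary points.* Let $y_0\in\partial\Omega$, with supporting functional $s_0$. Its fibre is a single point $\xi^0$ of $\Sigma=\{g_0=\dots=g_c=0\}$. The function $t=s_0\circ\varphi$ has a nondegenerate minimum on $\Sigma$ at $\xi^0$, because $-\sum\lambda_j\operatorname{Hess}g_j$ is positive definite. If $s$ annihilates $d\varphi(T_{\xi^0}\Sigma)$, then $D_is/D_is_0$ is constant on each block, so $s\in\mathbf Rs_0$.

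Complete $t$ to linear coordinates $(t,y')$ on $M_{\mathbf R}$. By the last observation, $y'$ is a submersion on $\Sigma$ near $\xi^0$. The analytic Morse lemma with parameters gives coordinates $(y',w)$ on $\Sigma$ in which $t=t_0(y')+|w|^2$. Extend $w$ analytically off $\Sigma$. Then
$$\ell:=t-t_0(y')=|w|^2+\sum_je_jg_j,$$
where the $e_j$ are analytic and $e_j(\xi^0)=\lambda_j>0$.

Take $y'$, $w$ and the $e_jg_j$ as coordinates, and integrate power series term by term. The density of $\varphi_*(\omega\,d\xi)$ becomes $\ell_+^\gamma$ times a positive analytic function, with
$$\gamma=\tfrac12(qm-c-\rho)+\sum\delta_j-1 .$$
We have $\deg P=\sum\delta_j+m(q-1)/2$, so $\gamma-\deg P=(d-1)/2$. The leading form $\prod(E_js)^{b_j}$ of $P$ does not vanish at $s_0$. Applying $P(\partial)$ proves the last assertion. ∎

## 3. The singularity of the holomorphic period

We prove part (a). Put $n=d+1$ and define $r>0$ by $\theta(N)=r\mathbf Z$. Normalize $s_0$ by $\theta s_0=1$. By Proposition 1,
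$$\mu(y_0+u\theta)=u_+^{n/2-1}w(u),\tag{3.1}$$
with $w$ analytic near $0$. Also
$$\Pi(y_0+u\theta)=\sum_{r\mid k}a_ke^{-ku},\qquad a_k=\sum_{\theta\beta=k}A(\beta)e^{-y_0\beta}.$$
We show that one formal series governs both $w$ and the $a_k$.

The correction terms in Stirling's series for $\log\Gamma(x)$ are odd in $1/x$. Hence there is a formal series $Q(s,z)$ in $z$, with coefficients analytic in $s\in C$, such that
$$G(\sigma s)\sim\Big(\frac{2\pi}\sigma\Big)^{\frac{n+\rho-1}2}e^{-\sigma S(s)}Q(s,1/\sigma),\qquad
A(ks)\sim(2\pi k)^{-\frac{n+\rho-1}2}e^{kS(s)}Q(s,-1/k).\tag{3.2}$$
These expansions hold locally uniformly in $s$, with derivatives, as $\sigma\to\infty$ in $\operatorname{Re}\sigma\ge0$ and as $k\to+\infty$. Factorials of nonintegers are understood as Gamma values.

For $x\in\theta^\perp\subset N_{\mathbf R}$ put $f(x)=S(s_0+x)-y_0(s_0+x)$. On the compact set $\{x:s_0+x\in\overline C\}$ this function has its unique maximum $f(0)=0$. The maximum is nondegenerate by (2.1). Let $\chi$ be a cutoff function with small support, equal to $1$ near $0$. The method of stationary phase [Hö, §7.7] gives a formal series $R(z)=\sum R_jz^j$ such that
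$$\int\chi(x)e^{\kappa f(x)}Q(s_0+x,-1/\kappa)\,dx\sim\Big(\frac{2\pi}\kappa\Big)^{\frac{\rho-1}2}R(-1/\kappa).\tag{3.3}$$
The same series occurs for $\kappa\to+\infty$ and for $\kappa\to\pm i\infty$.

*The coefficients $a_k$.* Write $\beta=k(s_0+x)$. Inserting $\chi(x)$ in the sum changes $a_k$ by an exponentially small amount. Poisson summation then replaces the sum by an integral, with error $O(k^{-\infty})$. So for $r\mid k$,
$$a_k\sim(2\pi k)^{-n/2}R(-1/k).\tag{3.4}$$

*The function $w$.* On the cones $\pm C$ the Fourier transform of $\mu$ is $G(iv)$. Write $v=\eta(s_0+x)$. Define $\mu_1$ by multiplying the Fourier transform of $\mu$ by $\chi(x)$, and by a smooth function of $\eta$ which vanishes near $0$ and equals $1$ for large $|\eta|$.

By Proposition 1, the wave front set of $\mu$ over $y_0$ lies in the directions $\pm s_0$. Hence $\mu-\mu_1$ is smooth near $y_0$. With $\sigma=i\eta$, the Fourier transform of $u\mapsto\mu_1(y_0+u\theta)$ for large $|\eta|$ is
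$$\frac{|\eta|^{\rho-1}}{r(2\pi)^{\rho-1}}\int\chi(x)\,G(\sigma(s_0+x))\,e^{\sigma y_0(s_0+x)}dx\ \sim\ \frac1r\Big(\frac{2\pi}\sigma\Big)^{n/2}R(1/\sigma).$$
Here we used (3.2), and (3.3) with $\kappa=-\sigma$. Comparison with (3.1) gives
$$w(u)=\frac{(2\pi)^{n/2}}r\sum_j\frac{R_ju^j}{\Gamma(j+n/2)}.\tag{3.5}$$

*Comparison.* For small $\varepsilon>0$ define
$$H(u)=\frac1{(2\pi)^n}\int_0^\varepsilon x^{n/2-1}w(-x)\,\frac{r\,dx}{1-e^{-r(u+x)}} .$$
By (3.5) and Watson's lemma, the coefficient of $e^{-ku}$ in $H$ has the expansion (3.4). Therefore $\Pi(y_0+u\theta)-H(u)$ is smooth on $u\ge0$.

Next, $\Pi(y_0+u\theta)$ has a regular singularity at $u=0$. Up to a monomial factor and signs of the variables, (0.1) is a Γ-series for the GKZ system whose relation lattice is
$$\{(D_i\beta,\,-E_j\beta):\beta\in N\}.$$
Its exponent is $0$ in the $D$-coordinates and $-1$ in the $E$-coordinates. This exponent has minimal negative support, since by (P) the inequalities $D_i\beta\ge0$ imply $E_j\beta\ge0$. So the series solves the system [SST, §3.4]. The coordinates of each relation sum to zero, so the system is regular holonomic [Hot]. Regularity is preserved by restriction to algebraic curves. Thus $\Pi(y_0+u\theta)$ satisfies a Fuchsian equation in $e^{-u}$.

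Both $\Pi$ and $H$ are consequently finite sums of terms $u^a(\log u)^b$ with holomorphic coefficients. Such a sum which is smooth on $u\ge0$ is holomorphic at $0$. So $\Pi-H$ is holomorphic at $0$.

The kernel of $H$ is $1/(u+x)$ plus a holomorphic function. For small $u<0$ this gives
$$H(u-i0)-H(u+i0)=2\pi i\,(2\pi)^{-n}|u|^{n/2-1}w(u).$$
Continued through the upper half-plane to $u>0$, the right side becomes $-(2\pi i)^{1-n}u^{n/2-1}w(u)$. This is (0.3). ∎

## 4. The Γ-class

Let JK be the Jeffrey–Kirwan residue at $h=0$ for the chamber $\mathcal K$. We use three standard facts ([BV], [SV]).

1. JK is a fixed finite linear combination of iterated residues.
2. Let $\Phi$ be a rational function with poles on hyperplanes $D_is+k=0$, $k\ge0$. On $\mathcal K$ its inverse Laplace transform is $\sum_\beta\operatorname{JK}\big(e^{y(h-\beta)}\Phi(h-\beta)\big)$, where $-\beta$ runs over the vertices of the arrangement.
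3. If $\psi$ is holomorphic at $0$, then $\operatorname{JK}\big(\psi/\prod_{i\in I}D_ih\big)$ is the integral of $\psi$ over the toric orbifold $\mathbf C^I/\!/T$. This orbifold is empty unless the cone spanned by $\{D_i\}_{i\in I}$ contains $\mathcal K$.

**Proof of (b).** Put $\gamma_L(x)=(L-1)!\,L^x/(x)_L$, so that $\gamma_L\to\Gamma$ as $L\to\infty$. Put
$$G_L(s)=\frac{\prod_i\gamma_{qL}(D_is)}{\prod_j\gamma_{L+b_j}(E_js)} .$$
Then $G_L\to G$, and
$$G_L(s)=c_L\,e^{y_Ls}\,P(s)\prod_j\frac{(E_js+b_j)_L}{\prod_{\alpha\in\mathcal A_j}(z_\alpha)_L},$$
where $c_L>0$. The $y_L\in M_{\mathbf R}$ converge, because $\sum D_i=\sum E_j$.

By (1.2) and Vandermonde's identity, each factor of the last product is a positive combination of products of functions $1/(z_\alpha+k)$ with $k\ge0$. Hence, for $s\in C$,
$$|G_L(s+iv)|\le G_L(s)\,|P(s+iv)|/P(s).$$
So the inverse Laplace transforms of the $G_L$ converge to $\mu$ as distributions. We compute them by fact 2, at points $y$ with $y+y_L\in\mathcal K$.

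*A uniform bound.* The vertices $-\beta$ lie in a fixed lattice $N'\supset N$ and satisfy $|\beta|=O(L)$. By fact 3, only those $\beta$ in the dual cone of $\mathcal K$ contribute.

By fact 1, JK is computed by integrals over finitely many fixed small tori in $h$. We choose them so that every $D_i(h-\beta)$ and $E_j(h-\beta)$ stays at a fixed positive distance from $\mathbf Z$. For such arguments $x$, with $|x|=O(L)$, Stirling's formula and the reflection formula give
$$\log|\gamma_L(x)|=\operatorname{Re}x\cdot\log(2+|x|)+O(1+|x|).\tag{4.1}$$
Since $\sum D_i=\sum E_j$, it follows that $|G_L(h-\beta)|\le B^{1+|\beta|}$, with $B$ independent of $L$ and $\beta$. On the other hand,
$$y\beta\ge\operatorname{dist}(y,\partial\mathcal K)\,|\beta|.$$
When this distance is large, dominated convergence gives
$$\mu(y)=\sum_{\beta\in N'}e^{-y\beta}\operatorname{JK}\big(e^{yh}G(h-\beta)\big).\tag{4.2}$$

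*The terms.* Let $I=\{i:D_i\beta\in\mathbf Z_{\ge0}\}$ and $J=\{j:E_j\beta\in\mathbf Z_{\ge0}\}$. Then $G(h-\beta)$ is a holomorphic function times
$$\prod_{j\in J}E_jh\Big/\prod_{i\in I}D_ih .$$
The $F_j$ with $j\notin J$ vanish identically on $\mathbf C^I$. By fact 3, the term of (4.2) is therefore an integral against an Euler class localized on the semistable zeros of $F$ in $\mathbf C^I$.

If $\beta\notin N$, the element $\exp(2\pi i\beta)\ne1$ of $T$ fixes $\mathbf C^I$ pointwise. By freeness there are no such zeros, and the term vanishes.

If $\beta\in N$, use
$$\Gamma(h-b)=\Gamma(1+h)\,p_b(h)\cdot\begin{cases}1/h,&b\ge0,\\1,&b<0.\end{cases}$$
The Euler sequence and the normal bundle sequence give $\widehat\Gamma_Y=\prod\Gamma(1+D_i)/\prod\Gamma(1+E_j)$. So the term equals $e^{-y\beta}\int_Y\widehat\Gamma_Ye^yI_\beta$. This completes the proof of the theorem. ∎

**Corollary 1.** *The function $\Pi$ and the chamber $\mathcal K$ determine all numbers $\int_Yc_{i_1}\cdots c_{i_k}J_1\cdots J_l$ with $J_1,\dots,J_l\in M$. For $d=3$,*
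$$\mu(y)=\frac16\int_Yy^3-\zeta(2)\int_Yc_2\,y-\zeta(3)\int_Yc_3$$
*up to terms exponentially small along rays in $\mathcal K$.*

**Proof.** By (0.3) and analyticity, $\Pi$ determines $\mu$. By (0.4), $\mu$ determines the polynomial $\int_Y\widehat\Gamma_Ye^y$.

The top part of this polynomial defines the quotient of $\operatorname{Sym}M_{\mathbf R}$ by the kernel of the intersection pairing. The remaining parts give the image of $\widehat\Gamma_Y$ in that ring. For $k\ge2$, the degree $k$ part of $\log\widehat\Gamma_Y$ is $(-1)^k(k-1)!\,\zeta(k)\operatorname{ch}_k(Y)$. As in [L, §1], the Chern classes are recovered recursively. ∎

Now let $X$ be a Fano manifold of dimension $n\ge2$, and let $\tau\in H^2(X,\mathbf R)$. Write its small $J$-function as $e^{\tau/z}\sum e^{\tau\beta}J_\beta(z)$. The quantum period is the $H^0$-component of $\sum e^{\tau\beta}t^{c_1\beta}J_\beta(1)$. Let $\mathcal P(\lambda)$ be its Laplace transform. Following [I2], put
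$$Z(t)=\int_X\widehat\Gamma_X\,e^{-\tau}t^{-c_1}\sum_\beta e^{\tau\beta}t^{c_1\beta}J_\beta(-1).$$

**Corollary 2.** *Suppose that the Cox ring of $X$ is a complete intersection. Continued from $+\infty$ along the real axis, $\mathcal P$ reaches a first singular point $\lambda_0$. A clockwise turn about $\lambda_0$ changes it to $\mathcal P-(2\pi i)^{1-n}\nu$, where $\nu$ is analytic on all of $(\lambda_0,\infty)$, and*
$$Z(t)=\int_{\lambda_0}^\infty e^{-t\lambda}\,\nu(\lambda)\,d\lambda .\tag{4.3}$$
*In particular, $t^{n/2}e^{\lambda_0t}Z(t)$ has a nonzero limit as $t\to\infty$ in some sector $|\arg t|<\pi/2+\varepsilon$.*

**Proof.** Let $F_1,\dots,F_c$ be the relations of the Cox ring, and put $\theta=E_0=c_1(X)$. By the lemma, (P) holds with all $a_{0i}>0$. Choose $\mathcal K$ inside the ample cone with $\theta\in\overline{\mathcal K}$.

Sections 2 and 3 use only (P). The computation of (4.2) applies with $F_0=0$, since $T$ acts freely on the universal torsor. The classes that contribute are nonnegative on the ample cone, so $\theta\beta\ge\epsilon|\beta|$ for some $\epsilon>0$. Hence (4.2) converges whenever $y$ is deep in the ample cone. By analyticity it equals $\mu$ there. This region contains the end of every ray in the direction $\theta$.

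Repeat the proof of (b) with $G_L$ multiplied by $\gamma_{L+b_0}(\theta s)$. The shift $y_L$ increases by $\theta\log(L+b_0)\in\overline{\mathcal K}$. The bound from (4.1) acquires the factor $(2+|\beta|)^{-\theta\beta}\le1$. So, deep in $\mathcal K$, the inverse Laplace transform of $\Gamma(\theta s)G(s)$ is
$$Z_I(y)=\sum_\beta e^{-y\beta}\int_X\widehat\Gamma_Xe^yI^X_\beta ,$$
where $I_\beta^X$ is (0.2) formed with $F_1,\dots,F_c$.

The improved bound shows that $Z_I$ is entire. The inverse transform is real analytic, because $\Gamma(\theta s)G(s)$ is bounded on $s+iv$ by a polynomial times $\exp(-\frac\pi2\sum_ia_{0i}|D_iv|)$. So the two functions agree on $M_{\mathbf R}$.

Multiplication by $\Gamma(\theta s)$ corresponds to convolution with $e^{-e^{-u}}du$ along $\theta$. Therefore
$$Z_I(-\tau-\theta\log t)=\int_0^\infty e^{-t\lambda}\,\mu(\theta\log\lambda-\tau)\,\frac{d\lambda}\lambda .$$

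By homogeneity, $\sum e^{\tau\beta}I_\beta^X(z)=1+\kappa/z+O(z^{-2})$ for a real number $\kappa$. The mirror theorem [Z] and the string equation give $J=e^{-\kappa/z}I^X$. Thus
$$Z(t)=e^{\kappa t}Z_I(-\tau-\theta\log t),\qquad \mathcal P(\lambda-\kappa)=\lambda^{-1}\Pi(\theta\log\lambda-\tau).$$
Define $\nu$ by $\nu(\lambda-\kappa)=\lambda^{-1}\mu(\theta\log\lambda-\tau)$. Then (4.3) holds, and (0.3) gives the monodromy.

Finally, (3.1), Proposition 1 and the series (4.2) extend $\nu$, with moderate growth, to a narrow sector with vertex $\lambda_0$. Rotating the ray in (4.3) and applying Watson's lemma proves the last assertion. ∎

## 5. Concluding remarks

**1. Example.** Take variables $s_0,s_1,s_2$ of degree $(1,0)$, $x_0$ of degree $(1,1)$, $x_1,x_2$ of degree $(0,1)$, and $x_3$ of degree $(-2,1)$. The chamber spanned by $(1,0)$ and $(1,1)$ gives a $\mathbf P^3$-bundle over $\mathbf P^2$.

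The system of degree $E_1=(0,3)$ has base locus $\{x_1=x_2=x_3=0\}$, and $E_1$ has degree $-3$ on the lines of this plane. A general member $X$ is nevertheless smooth, because its equation contains $x_0^2x_3$. It is a Fano fourfold with $c_1=(2,1)$.

Let $Y$ be a general anticanonical divisor of $X$. Condition (P) holds with
$$(a_{1i})=\big(0,0,0,\tfrac45,\tfrac9{10},\tfrac9{10},\tfrac25\big),\qquad a_{0i}=1-a_{1i}.$$
The holomorphic period is
$$\Pi=\sum_{b\ge2a\ge0}\frac{(2a+b)!\,(3b)!}{a!^3\,(a+b)!\,b!^2\,(b-2a)!}\,e^{-ay_1-by_2}.$$
By the theorem, its vanishing period has the leading term
$$\tfrac32y_1^2y_2+\tfrac92y_1y_2^2+\tfrac52y_2^3-\zeta(2)(36y_1+66y_2)+144\,\zeta(3).$$

**2.** The function $\mu$ does not depend on $\mathcal K$. If several chambers satisfy the hypotheses, their series (0.4) are therefore expansions of one analytic function. The continuation between them runs along real paths in $\Omega$ and meets no singularity of $\mu$.

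**3.** The proof uses the factorial form of the coefficients, although the conclusion refers only to monodromy. It does not apply when the Cox ring is not a complete intersection. The statement of Corollary 2 makes sense for every Fano manifold, and we have not proved it in that generality.
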